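\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Separable almost Mathieu operators beyond small coupling]{On the spectra of separable almost Mathieu operators beyond small coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of the separable 2D almost Mathieu operator at critical coupling is a Cantor set of zero measure whenever its two frequencies are the same irrational number, and also for almost every pair of frequencies. In high dimension the outcome is reversed: for frequencies with bounded partial quotients the spectrum is an interval at all couplings. This follows from a nonperturbative lower bound on the thickness of the spectrum, valid for every analytic one-frequency potential. Finally, for a Baire generic frequency and all nonzero noncritical couplings the spectrum is a Cantorval, which answers a question of A.~Takase.
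\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
\noindent
For a \emph{coupling} $\lambda\in\R$, a \emph{frequency} $\alpha\in\R$ and a \emph{phase} $\omega\in\T=\R/\Z$, the \emph{almost Mathieu operator} acts on $\ell^2(\Z)$ by
\[
[H_{\lambda,\alpha,\omega}\psi](n)=\psi(n+1)+\psi(n-1)+2\lambda\cos(2\pi(n\alpha+\omega))\psi(n).
\]
When $\alpha$ is irrational, its spectrum $\Sigma_{\lambda,\alpha}$ does not depend on $\omega$. It is a Cantor set for $\lambda\ne0$, by the solution of the Ten Martini Problem \cite{AJ1}. Its Lebesgue measure vanishes exactly at the \emph{critical} coupling $|\lambda|=1$ \cite{Last,AK}, which is Harper's model of a lattice electron in a magnetic field.

For $d\ge2$, the operators $H_{\lambda_k,\alpha_k,\omega_k}$ generate the separable operator on $\ell^2(\Z^d)$
\[
[\widehat H\psi](n)=\sum_{k=1}^d\Big(\psi(n+e_k)+\psi(n-e_k)+2\lambda_k\cos(2\pi(n_k\alpha_k+\omega_k))\psi(n)\Big).
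\]
Its spectrum is the sum $\hS=\Sigma_1+\dots+\Sigma_d$, where $\Sigma_k=\Sigma_{\lambda_k,\alpha_k}$. A.~Takase \cite{Tak} proved that $\hS$ is an interval for Diophantine frequencies and small couplings. The smallness depends on the frequencies, since J.~Bourgain \cite{Bou} had found gaps at every fixed coupling. Takase also deduced from \cite{AD} that $\hS$ has dense interior as soon as two couplings are noncritical.

This leaves the critical operator as the candidate for Cantor spectrum. Answering a question from \cite{DFG}, B.~Helffer, Q.~Liu, Y.~Qu and Q.~Zhou \cite{HLQZ} showed that its spectrum is a Cantor set of zero measure for a dense set of frequencies. Their proof is semiclassical and needs all but finitely many partial quotients to be large, so it covers a set of frequencies of measure zero. Our main theorem removes this restriction in dimension two.

Let $q_n(\alpha)$ be the continued fraction denominators of $\alpha$. We say that two irrationals have \emph{comparable denominators} if, for some $A$, the inequalities $A^{-1}\le q_n(\alpha_1)/q_k(\alpha_2)\le A$ have infinitely many solutions $(n,k)$.

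\begin{thm}[Main Theorem]\label{t:main}
Let $d=2$ and $|\lambda_1|=|\lambda_2|=1$. If the irrationals $\alpha_1,\alpha_2$ have comparable denominators, then $\hS$ is a Cantor set of zero Lebesgue measure. In particular, this holds
\begin{enumerate}[(i)]
\item for every irrational $\alpha_1=\alpha_2$;
\item for every irrational $\alpha_1$ and every $\alpha_2$ with bounded partial quotients;
\item for every irrational $\alpha_1$ and almost every $\alpha_2$.
\end{enumerate}
\end{thm}

\noindent
The 1D critical operator never has eigenvalues \cite{Jit}, so in these cases $\widehat H$ has purely singular continuous spectrum for all phases. Some relation between the two frequencies is necessary.

\begin{prop}\label{p:example}
There exist irrationals $\alpha_1,\alpha_2$ with $[-7,7]\subset\Sigma_{1,\alpha_1}+\Sigma_{1,\alpha_2}$.
\end{prop}

Our second result shows that a large dimension can replace the small coupling in \cite{Tak}. Let $\mathcal V(B,h)$ be the set of $1$-periodic functions that are real on $\R$, and holomorphic and bounded by $B$ on $|\operatorname{Im}z|<h$. Thickness is defined in subsection~\ref{ss:thick}.

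\begin{thm}\label{t:thick}
For all $M\in\mathbb N$ and $B,h>0$ there is $\tau_0>0$ with the following property. If $v\in\mathcal V(B,h)$ and the partial quotients of the irrational $\alpha$ are at most $M$, then the spectrum of the 1D Schr\"odinger operator with potential $v(n\alpha+\omega)$ has thickness at least $\tau_0$.
\end{thm}

\begin{thm}\label{t:interval}
Let $\alpha_1,\dots,\alpha_d$ be irrationals with partial quotients at most $M$. If $d\ge d_0(M)$, then $\hS$ is an interval for all $\lambda_1,\dots,\lambda_d\in\R$. Likewise, if $d\ge d_0(M,B,h)$ and $v_1,\dots,v_d\in\mathcal V(B,h)$, then the Schr\"odinger operator on $\Z^d$ with potential $\sum_kv_k(n_k\alpha_k+\omega_k)$ has interval spectrum.
\end{thm}

\noindent
For instance, the critical operator with golden mean frequencies has zero-measure Cantor spectrum on $\Z^2$ and no gaps on $\Z^d$ for large $d$.

Following \cite{Tak}, we call a nonempty compact subset of $\R$ a \emph{Cantorval} if it has dense interior and no isolated component. Takase asked whether $\hS$ can be a Cantorval when two couplings are noncritical. It can.

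\begin{thm}\label{t:cantorval}
There is a dense $G_\delta$ set $\mathcal G$ of irrationals with the following property. Let $d\ge2$, $\alpha_1=\dots=\alpha_d\in\mathcal G$, and $\lambda_1,\dots,\lambda_d\ne0$. Then $\hS$ has no isolated component. If at least two couplings are noncritical, then $\hS$ is a Cantorval.
\end{thm}

\noindent
In \cite{HLQZ} it is asked whether the interval turns into a Cantorval as the coupling increases towards $1$. For Diophantine frequencies it does not. This follows from Takase's method and the estimates of \cite{AJ2,LYZZ}.

\begin{prop}\label{p:finite}
If $\alpha_1,\alpha_2$ are Diophantine and $|\lambda_1|,|\lambda_2|\notin\{0,1\}$, then $\hS$ is a finite union of intervals.
\end{prop}

We outline the proof of Theorem~\ref{t:main}. The critical spectrum can be covered by about $q_n$ intervals of total length about $1/q_n$. Covers of this kind underlie the bound $1/2$ on its Hausdorff dimension, due to Y.~Last \cite{Last} for well approximable frequencies and to S.~Jitomirskaya and I.~Krasovsky \cite{JK} in general. For a sum of two spectra they give only the bound $O(1)$ on the measure. We therefore look at where the intervals lie. Their \emph{number} is distributed according to the density of states measure $\nu$. Their \emph{length} is controlled by a different measure $\mu$, the spectral measure of the half-line Jacobi matrix with off-diagonal entries $2\sin\pi n\alpha$. An exact formula for the orthogonal polynomials of $\mu$ shows that $\mu$ and $\nu$ are mutually singular. Hence the spectrum splits into a part that needs few intervals and a part that needs little length, and the two parts can be covered at different scales.

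The proof of Theorem~\ref{t:thick} is independent of this. Small thickness means that some cluster of the spectrum is very well isolated. Analyticity then makes the number of Dirichlet eigenvalues in the cluster almost independent of the phase. We show that this is incompatible with that number being an integer.

We end the introduction with related work and open questions.
\begin{enumerate}[(a)]
\item The use of the chiral gauge, and of cuts where its entries are small, is taken from \cite{JK}. At rational frequencies the weights of $\mu$ are the terms of the Last--Wilkinson sum rule \cite{LW}. Estimates of sine products like Lemma~\ref{l:prod} go back to Lubinsky \cite{Lub}. The weak limit argument in section~\ref{s:sing} is modeled on the classical one for Riesz products.
\item Theorem~\ref{t:main} does not follow from bounds on Hausdorff dimension. The frequencies in Proposition~\ref{p:example} can be taken so well approximable that both summands have dimension zero \cite{LS,ALSZ}. For almost every frequency the dimension is positive \cite{QW}. For the golden mean the numerical box dimension is $0.498$ \cite{WA}, very close to the threshold $1/2$.
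\item Homogeneity of the spectrum, a stronger property than positive thickness, is known in noncritical regimes \cite{DGSV,LYZZ}. Theorem~\ref{t:thick} includes critical energies, where the spectrum may have zero measure, and is uniform in the potential. Its subharmonic estimates and its use of Jensen averages to count zeros are in the tradition of \cite{BG,GS}.
\item Theorem~\ref{t:cantorval} exploits the exponentially thin bands that appear near rational frequencies, as do \cite{HS,LS,ALSZ}.
\item We do not determine the least $d$ for which the critical golden mean spectrum has interior; the numerics suggest $d=3$. We also leave open the structure of the critical spectrum for $d\ge3$ and almost every frequency.
\end{enumerate}

Section~\ref{s:prelim} collects known facts. Section~\ref{s:main} derives the main theorem from two lemmas, which are proved in sections~\ref{s:sing} and~\ref{s:cover}. Sections~\ref{s:thick} and~\ref{s:cantorval} prove the remaining results.

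\section{Preliminaries}\label{s:prelim}
\noindent
We write $|X|$ for Lebesgue measure, $\|x\|$ for the distance from $x\in\R$ to $\Z$, and $f\lesssim g$ for $f\le Cg$. The relation $f\asymp g$ means $f\lesssim g\lesssim f$.

\subsection{Continued Fractions}
Let $\alpha$ be irrational, with partial quotients $a_n$ and convergents $p_n/q_n$. Then $q_{n+1}=a_{n+1}q_n+q_{n-1}$. For $n\ge1$ we have $1/(2q_{n+1})<\|q_n\alpha\|<1/q_{n+1}$. The points $j\alpha\in\T$, $0\le j<q_n$, are $1/(2q_n)$-separated, so
\begin{equation}\label{e:sq}
\sum_{0<j<q_n}\|j\alpha\|^{-2}\lesssim q_n^2 .
\end{equation}
Every point of $\T$ is within $2/q_n$ of one of them. By the Denjoy--Koksma inequality, $q_n$ consecutive points of an orbit visit an arc of length $t$ exactly $q_nt+O(1)$ times.

\subsection{The Density of States and The Almost Mathieu Operator}
See \cite{DF} for the facts in this subsection. Consider a potential $v(n\alpha+\omega)$ with $v$ continuous and $\alpha$ irrational. The \emph{density of states measure} $\nu$ is the phase average of the spectral measures of $\delta_0$, and also the limit of the normalized eigenvalue counting measures of finite boxes. It has no atoms and its support is the spectrum. By the Thouless formula,
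\begin{equation}\label{e:thouless}
\int\log|E-x|\,d\nu(E)\ge0\qquad(x\in\R).
\end{equation}

For rational $\alpha$, let $\Sigma_{\lambda,\alpha}$ be the union over $\omega$ of the spectra of $H_{\lambda,\alpha,\omega}$. For all $\alpha$ and $\lambda>0$ we have $\Sigma_{-\lambda,\alpha}=\Sigma_{\lambda,\alpha}=\lambda\Sigma_{1/\lambda,\alpha}$ (Aubry duality). By \cite{AMS},
\begin{equation}\label{e:cont}
\operatorname{dist}_{\mathsf{Haus}}(\Sigma_{\lambda,\alpha},\Sigma_{\lambda,\alpha'})\le C_\lambda|\alpha-\alpha'|^{1/2}.
\end{equation}
For $r=p/q$ in lowest terms, Chambers' formula says that the transfer matrix over one period has trace $\Delta_r(E)-2\lambda^q\cos2\pi q\omega$. Here $\Delta_r$ is a monic polynomial of degree $q$ with real zeros, independent of $\omega$. Thus $\Sigma_{\lambda,r}=\{E\in\R:|\Delta_r(E)|\le2+2\lambda^q\}$, a finite union of nondegenerate intervals.

\subsection{The Chiral Gauge}\label{ss:chiral}
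Let $\alpha$ be irrational and $\Sigma=\Sigma_{1,\alpha}$. For $\theta\in\R$ define
\[
[J_\theta\psi](n)=b_{n+1}\psi(n+1)+b_n\psi(n-1),\qquad b_n=b_n(\theta)=2\sin\pi(\theta+n\alpha).
\]
Then (see \cite{JK})
\begin{equation}\label{e:chiral}
\sigma(J_\theta)=\Sigma,\qquad \int f\,d\nu=\frac12\int_0^2\langle\delta_0,f(J_\theta)\delta_0\rangle\,d\theta .
\end{equation}
Indeed, let $S\delta_n=\delta_{n+1}$, $D\delta_n=e^{i\pi(\theta+n\alpha)}\delta_n$, $U=-iDS$ and $V=iD^*S$. Then $UV=e^{2\pi i\alpha}VU$ and $J_\theta=U+U^*+V+V^*$. So $J_\theta$ and $H_{1,\alpha,\omega}$ represent the same element of the irrational rotation algebra, which is simple. Both phase averages give its trace.

Write $[y]=2\sin\pi y\alpha$, $[n]!=[1]\cdots[n]$, and $\qb nl=[n]!/([l]!\,[n-l]!)$. Since $b_0(0)=0$, the operator $J_0$ is a direct sum of two unitarily equivalent half-line operators. Let $J^+$ be the one on $n\ge0$, so that $\sigma(J^+)=\Sigma$. Let $\mu$ be its spectral measure for $\delta_0$. Define
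\[
P_0=1,\qquad P_1(x)=x,\qquad P_{n+1}(x)=xP_n(x)-[n]^2P_{n-1}(x).
\]
Then $P_n(J^+)\delta_0=[n]!\,\delta_n$. Hence the $P_n$ are orthogonal in $L^2(\mu)$, and
\begin{equation}\label{e:norm}
\|P_n\|_{L^2(\mu)}=|[n]!|.
\end{equation}

\subsection{Thickness and The Gap Lemma}\label{ss:thick}
Let $K\subset\R$ be compact and let $U$ be a bounded gap of $K$. Starting from an endpoint of $U$, move away from $U$ until the first gap of length at least $|U|$, possibly unbounded. The closed interval traversed is a \emph{plank} of $U$. The \emph{local thickness} of $U$ is the length of its shorter plank divided by $|U|$. The \emph{thickness} $\tau(K)$ is the infimum of the local thicknesses. Let $\Gamma(K)$ be the largest length of a bounded gap, or $0$ if there is none. We use Astels' extension \cite{Ast} of the Newhouse Gap Lemma; see also \cite{Tak}.

\begin{thm}[Gap Lemma]\label{t:gap}
Let $K_1,\dots,K_d\subset\R$ be nonempty compact sets with $\Gamma(K_i)\le\diam K_j$ for all $i,j$. If $\sum_i\tau(K_i)/(1+\tau(K_i))\ge1$, then $K_1+\dots+K_d$ is an interval.
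\end{thm}

\section{Proof of Main Theorem}\label{s:main}
\noindent
We say that a set has \emph{type} $(N,\ell)$ if it is covered by at most $N$ intervals of total length at most $\ell$. Adding the intervals in pairs gives
\begin{equation}\label{e:type}
|X+X'|\le N\ell'+N'\ell\quad\text{for $X$ of type $(N,\ell)$ and $X'$ of type $(N',\ell')$.}
\end{equation}
In the next three lemmas $\alpha$ is any irrational, the notation is that of subsection~\ref{ss:chiral}, and $C$ is an absolute constant.

\begin{lem}\label{l:sing}
The measures $\mu$ and $\nu$ are mutually singular.
\end{lem}

\begin{lem}\label{l:cover}
Let $Z$ be a finite union of compact intervals, possibly degenerate. As $n\to\infty$, the set $\Sigma\cap Z$ has type
\[
\Big(\big(C\nu(Z)+o(1)\big)q_n,\ \big(C\mu(Z)^{1/2}+o(1)\big)/q_n\Big).
\]
\end{lem}

\noindent
These two lemmas are proved in sections~\ref{s:sing} and~\ref{s:cover}.

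\begin{lem}\label{l:conc}
For all $K,T\ge1$ there are finite unions of compact intervals $F,F'$ with $F\cup F'=[-4,4]$, such that $F$ has type $(T,CK/T)$ and $\mu(F')\le K^{-2}$.
\end{lem}

\begin{proof}
By Dirichlet's theorem there is $1\le k\le T$ with $|[k]|\le2\pi/T$. Let $F$ and $F'$ be the subsets of $[-4,4]$ where $|P_k|\le K|[k]!|$ and $|P_k|\ge K|[k]!|$, respectively. By \eqref{e:norm}, $\mu(F')\le K^{-2}$. The set $F$ has at most $k$ components.

Let $x_i$ and $\psi_i$ be the eigenvalues and real orthonormal eigenvectors of the restriction of $J^+$ to $\{0,\dots,k-1\}$. By Cramer's rule,
\[
f(x):=\frac{[k-1]!}{P_k(x)}=\sum_i\frac{\psi_i(0)\psi_i(k-1)}{x-x_i}.
\]
The absolute values of the residues add up to at most $1$. Boole's identity states that $|\{|\sum c_i/(x-x_i)|\ge t\}|=2\sum c_i/t$ when all $c_i>0$. Applied separately to the positive and the negative residues, it gives $|\{|f|\ge t\}|\le4/t$. Hence $|F|\le4K|[k]|$.
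\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mu_j,\nu_j$ be the measures associated with $\alpha_j$, and let $I=[-4,4]\supset\Sigma_j$. Implied constants may depend on the comparability constant $A$. Apply Lemma~\ref{l:cover} and \eqref{e:type} along a sequence of comparable denominators. For all finite unions of compact intervals $X_1,X_2$ we obtain
\begin{equation}\label{e:bil}
|(\Sigma_1\cap X_1)+(\Sigma_2\cap X_2)|\lesssim\nu_1(X_1)\mu_2(X_2)^{1/2}+\mu_1(X_1)^{1/2}\nu_2(X_2).
\end{equation}

Fix $K\ge1$. By Lemma~\ref{l:sing} we can write $I=Y_j\cup Z_j$, where $Y_j$ and $Z_j$ are finite unions of compact intervals with
\[
\nu_j(Y_j)\le K^{-1},\qquad\mu_j(Z_j)\le K^{-6}.
\]
To do so, take for $Y_j$ a small closed neighborhood in $I$ of a compact $\nu_j$-null set that carries almost all of $\mu_j$, and for $Z_j$ the closure of $I\setminus Y_j$.

By Lemma~\ref{l:cover}, the set $\Sigma_2\cap Z_2$ has type $(CQ,CK^{-3}/Q)$ for some denominator $Q$ of $\alpha_2$. Apply Lemma~\ref{l:conc} to $\alpha_1$ with $T=K^2Q$. This gives $I=F_1\cup F_1'$ with $\mu_1(F_1')\le K^{-2}$ and, by \eqref{e:type},
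\[
|F_1+(\Sigma_2\cap Z_2)|\lesssim K^2Q\cdot\frac{K^{-3}}Q+Q\cdot\frac K{K^2Q}=\frac2K.
\]
In the same way we get $I=F_2\cup F_2'$ with $\mu_2(F_2')\le K^{-2}$ and $|(\Sigma_1\cap Z_1)+F_2|\lesssim1/K$.

A point of $I^2$ outside $(F_1\times Z_2)\cup(Z_1\times F_2)$ lies in one of the four products
\[
Y_1\times Y_2,\qquad F_1'\times F_2',\qquad(Y_1\cap F_1')\times I,\qquad I\times(Y_2\cap F_2').
\]
For each of them the right side of \eqref{e:bil} is at most $2/K$. Therefore $|\hS|\lesssim1/K$ for every $K$, and $|\hS|=0$. The compact set $\hS$ has no isolated points because $\Sigma_1$ has none. So it is a Cantor set.

In cases (i) and (ii) the denominators are clearly comparable. For (iii), suppose that $\alpha_2\in[0,1]$ has no denominator in $(Q/A,Q]$. Then $\|q\alpha_2\|<1/Q$ for some $1\le q\le Q/A$, and such $\alpha_2$ form a set of measure at most $2/A$. Take $Q=q_n(\alpha_1)$. By Fatou's lemma, the $\alpha_2$ for which this happens for all large $n$ also form a set of measure at most $2/A$. Now let $A\to\infty$.
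\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:example}]
Call a pair of rationals $(r_1,r_2)$ \emph{linked} if there is $\rho>0$ such that $\Sigma_{1,r_1}\cap(E-\Sigma_{1,r_2})$ contains an interval of length $\rho$ for each $E\in[-7,7]$. The pair $(0,0)$ is linked, since $\Sigma_{1,0}=[-4,4]$.

Let $(r_1,r_2)$ be linked and let $r_1'$ be a rational close enough to $r_1$. By \eqref{e:cont}, the midpoint of each such interval is within $\rho/4$ of $\Sigma_{1,r_1'}$. This set is a finite union of nondegenerate intervals, so $(r_1',r_2)$ is linked. The same holds for the second coordinate. Change the two coordinates alternately, by nonzero steps that decrease fast enough for both limits $\alpha_1,\alpha_2$ to be irrational. By \eqref{e:cont} and compactness, $\Sigma_{1,\alpha_1}$ meets $E-\Sigma_{1,\alpha_2}$ for each $E\in[-7,7]$.
\end{proof}

\section{Proof of Lemma~\ref{l:sing}}\label{s:sing}
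\noindent
The polynomials $P_n$ are defined by the single phase $\theta=0$, yet $P_n(J_\theta)$ is explicit for every $\theta$.

\begin{lem}\label{l:formula}
Let $\Pi_n(\theta)=b_1(\theta)\cdots b_n(\theta)$. Then
\[
P_n(J_\theta)\delta_0=\sum_{l=0}^n\qb nl\,\Pi_n(\theta-l\alpha)\,\delta_{n-2l}.
\]
\end{lem}

\begin{proof}
The cases $n=0,1$ are immediate. Assume the formula for $n-1$ and $n$. Fix $0\le l\le n+1$, and put $l'=n+1-l$ and $y=\theta/\alpha-l$. By the recurrence, the component of $P_{n+1}(J_\theta)\delta_0$ at the site $n+1-2l$ equals
\[
\frac{[n]!}{[l]!\,[l']!}\Big(\prod_{i=2}^n[y+i]\Big)\,g(y),
\]
where
\[
g(y)=[l'][y+1][y+l']+[l][y+n+1][y+l'+1]-[n][l][l'].
\]
We must show that $g(y)=[n+1][y+1][y+n+1]$. Both sides are real and are linear combinations of $1$ and $e^{\pm2\pi i\alpha y}$. Their coefficients of $e^{2\pi i\alpha y}$ agree, because
\[
[l']e^{-i\pi\alpha l}+[l]e^{i\pi\alpha l'}=[l+l'].
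\]
So their difference is constant. Both sides vanish at $y=-1$.
\end{proof}

By \eqref{e:chiral}, the map $f\mapsto f(J_\theta)\delta_0$ is an isometry from $L^2(\nu)$ into $L^2([0,2],\frac12d\theta;\ell^2(\Z))$. The latter space has the orthonormal basis $e_{a,b}=e^{i\pi a\theta}\delta_b$, $a,b\in\Z$. Each polynomial is mapped to a finite combination of basis vectors, and $1$ is mapped to $e_{0,0}$. The $q$-binomial theorem reads
\[
\Pi_n(\theta)=i^{-n}\sum_{k=0}^n(-1)^k\qb nk e^{i\pi(n-2k)(\theta+(n+1)\alpha/2)}.
\]
For $q\ge1$ and $|j|\le q$ define
\[
R_q=P_{2q}\Big/\qb{2q}q^2,\qquad c_{q,j}=\qb{2q}{q+j}\Big/\qb{2q}q=c_{q,-j}.
\]
Lemma~\ref{l:formula} shows that the isometry sends
\begin{equation}\label{e:expand}
R_q\longmapsto\sum_{|j|,|k|\le q}\epsilon_{jk}\,c_{q,j}c_{q,k}\,e_{2j,2k},\qquad|\epsilon_{jk}|=1,\quad\epsilon_{00}=1 .
\end{equation}

We estimate these coefficients along a subsequence of denominators. In the rest of this section, constants may depend on $\alpha$. Put $M_n=\max_{1\le i\le n}a_i$ and $t_n=\|q_{n-1}\alpha\|/\|q_n\alpha\|$, so that $t_n=a_{n+1}+1/t_{n+1}$ for $n\ge2$. There is an infinite set of $n$ on which
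\begin{equation}\label{e:adm}
t_n\ge3/2\qquad\text{and}\qquad M_n\lesssim a_{n+1}.
\end{equation}
If the partial quotients are unbounded, take the $n$ with $a_{n+1}>M_n$. If they are bounded, note that $t_{n+1}<3/2$ forces $t_n>5/3$. From now on $n$ is a large element of this set, $q=q_n$, and $\delta=q_n\alpha-p_n$.

\begin{lem}\label{l:prod}
Let $j<q$, and let $\theta_1,\dots,\theta_j$ be a monotone sequence in $[-|\delta|,|\delta|]$. Then
\[
\prod_{i=1}^j\left|\frac{\sin\pi(i\alpha+\theta_i)}{\sin\pi i\alpha}\right|\asymp1 .
\]
\end{lem}

\begin{proof}
We first show that $|\sum_{i=1}^k\cot\pi i\alpha|\lesssim M_nq$ for all $k<q$. Let $W(t)$ be the number of visits of $\alpha,\dots,k\alpha$ to $(0,t]\subset\T$, minus the number of visits to $[-t,0)$. Then $W(t)=0$ for $t<1/(2q)$, and
\[
\sum_{i=1}^k\cot\pi i\alpha=\int_{1/(2q)}^{1/2}\frac{\pi W(t)}{\sin^2\pi t}\,dt.
\]
For $t$ in this range, let $q'$ be the largest denominator not exceeding $T=\sqrt{q/(2t)}$. Since $T\le q$, we have $q'\ge T/(M_n+1)$. Split the orbit into runs of length $q'$ and one shorter run. The Denjoy--Koksma inequality gives $|W(t)|\lesssim q/q'+q't+1\lesssim M_n\sqrt{qt}$. Integrating proves the bound.

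By \eqref{e:adm}, $|\theta_i|\le\frac23\|q_{n-1}\alpha\|\le\frac23\|i\alpha\|$. So the logarithm of the $i$-th factor is
\[
\pi\theta_i\cot\pi i\alpha+O(\delta^2\|i\alpha\|^{-2}).
\]
The errors add up to $O(1)$ by \eqref{e:sq}. Summation by parts bounds the sum of the main terms by $C|\delta|M_nq\le CM_n/a_{n+1}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sing}]
For $1\le j\le q$,
\[
c_{q,j}=\frac{[q]}{[q+j]}\prod_{i=1}^{j-1}\frac{[q-i]}{[q+i]},\qquad|[q\pm i]|=2|\sin\pi(i\alpha\pm\delta)|.
\]
Lemma~\ref{l:prod} gives $|c_{q,j}|\lesssim|\delta|/\|j\alpha\|$ for $0<j<q$, and $|c_{q,q}|\lesssim1$. Hence $\sum_jc_{q,j}^2\lesssim1$ by \eqref{e:sq}, and $c_{q,j}\to0$ for each fixed $j\ne0$. By \eqref{e:expand},
\begin{equation}\label{e:w1}
R_q\to1\quad\text{weakly in }L^2(\nu).
\end{equation}

Next, Lemma~\ref{l:prod} with $\theta_i=-i\delta/q$ gives
\[
|[q-1]!|\asymp\prod_{i=1}^{q-1}2|\sin(\pi ip_n/q)|=q.
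\]
With $\theta_i=\delta$ it then gives $\prod_{i=1}^{q-1}|[q+i]|\asymp q$. Since $|[q]|\asymp|[2q]|\asymp|\delta|$, we get $|[q]!|\asymp q|\delta|$ and $|[2q]!|\asymp(q\delta)^2$. By \eqref{e:norm},
\[
\|R_q\|_{L^2(\mu)}=([q]!)^4/|[2q]!|\asymp(q\delta)^2\le1.
\]
The $R_q$ are orthogonal in $L^2(\mu)$, so
\begin{equation}\label{e:w0}
R_q\to0\quad\text{weakly in }L^2(\mu).
\end{equation}

The measure $\rho=\min(\mu,\nu)$ has a bounded density with respect to both $\mu$ and $\nu$. Thus $\int R_q\,d\rho$ tends to $\rho(\R)$ by \eqref{e:w1}, and to $0$ by \eqref{e:w0}. Hence $\rho=0$.
\end{proof}

\section{Proof of Lemma~\ref{l:cover}}\label{s:cover}
\noindent
Let $n$ be any large integer, $q=q_n$, and $N\in\{q_n,q_n+q_{n-1}\}$. Then $N<2q$ and $\|N\alpha\|\le1/q$. Let $\mathcal R$ be the rectangle $|\theta|\le1/q$, $|s|\le2\pi/q$. For $(\theta,s)\in\mathcal R$ put
\[
J_N(\theta,s)=J_\theta|_{\{0,\dots,N-1\}}+s\mathsf P,
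\]
where $\mathsf P$ projects onto the end sites $0$ and $N-1$. Let $E_i(\theta,s)$ be the ordered eigenvalues of this matrix, and let $\psi_i$ be real orthonormal eigenvectors. Define the intervals $I_{N,i}=E_i(\mathcal R)$. There are at most $3q$ of them, and each has length $O(1/q)$.

\begin{lem}\label{l:contain}
The intervals $I_{N,i}$ cover $\Sigma$.
\end{lem}

\begin{proof}
The numbers $\delta=q_n\alpha-p_n$ and $\delta'=q_{n-1}\alpha-p_{n-1}$ have opposite signs, and $|\delta|<|\delta'|<1/q$. If $\theta$ lies between $0$ and $\delta'$, then so does one of $\theta+\delta$ and $\theta+\delta+\delta'$. So we can choose $0=m_0<m_1<\cdots$ with $m_{j+1}-m_j\in\{q_n,q_n+q_{n-1}\}$ and $\|m_j\alpha\|\le1/q$.

Remove the entries $b_{m_j}$ from $J^+$, and write $J^+=J'+J''$, where $J''$ consists of the removed entries. Up to conjugation by diagonal signs, $J'$ is a direct sum of matrices $J_N(\theta_j,0)$ with $|\theta_j|\le1/q$. The operator $J''$ involves only the end sites of these blocks, and $\|J''\|\le2\pi/q$.

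Let $E\in\R$ lie in none of the intervals. Then the self-adjoint matrix $\mathsf P(J_N(\theta,0)-E)^{-1}\mathsf P$ has norm less than $q/(2\pi)$. Indeed, if it had an eigenvalue $g$ with $|g|\ge q/(2\pi)$, then $E$ would be an eigenvalue of $J_N(\theta,-1/g)$. By compactness in $\theta$, the operator $J'-E$ has a bounded inverse, and $J''(J'-E)^{-1}$ has spectral radius less than $1$. So $E\notin\sigma(J^+)=\Sigma$.
\end{proof}

Changing $\theta$ changes every off-diagonal entry of $J_N$. The next lemma shows that the effect on the eigenvalues is nevertheless a boundary effect. Put $w_i=\psi_i(0)^2+\psi_i(N-1)^2$.

\begin{lem}\label{l:grad}
At a point of $\mathcal R$ where the eigenvalues are simple, every set $\mathcal I$ of indices satisfies
\[
\sum_{i\in\mathcal I}|\nabla E_i|\lesssim\Big(\sum_{i\in\mathcal I}w_i\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
For the derivative in $s$, use $\partial_sE_i=w_i$ and $\sum_iw_i=2$.

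For the derivative in $\theta$, define an antisymmetric matrix $\mathsf K_{jk}=\kappa_{j-k}$ on $\Z$ by $\kappa_{2l}=\pi(-1)^{l+1}/[l]$ for $l\ne0$, with all other $\kappa_m=0$. It will only be paired with finitely supported vectors. The entry $(j,k)$ of $J_\theta\mathsf K-\mathsf KJ_\theta$ vanishes when $j-k$ is even. When $j-k=2l+1$ it equals
\[
\kappa_{2l}(b_j-b_{k+1})+\kappa_{2l+2}(b_{j+1}-b_k)
=2\cos\big(\pi(\theta+\tfrac{j+k+1}2\alpha)\big)\big(\kappa_{2l}[l]+\kappa_{2l+2}[l+1]\big).
\]
The last factor is $\pi$ for $l\in\{0,-1\}$ and $0$ otherwise. Therefore
\[
\partial_\theta J_\theta=J_\theta\mathsf K-\mathsf KJ_\theta .
\]

Extend $\psi_i$ by zero to $\Z$, and let $\chi_i=(J_\theta-E_i)\psi_i$. This vector is supported on $\{-1,0,N-1,N\}$. Its entries are $O(w_i^{1/2}/q)$, because $|b_0|,|b_N|,|s|\lesssim1/q$. By antisymmetry of $\mathsf K$,
\[
\partial_\theta E_i=\langle\psi_i,(J_\theta\mathsf K-\mathsf KJ_\theta)\psi_i\rangle=2\langle\chi_i,\mathsf K\psi_i\rangle .
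\]
For each of the four sites $j$, Parseval's identity and \eqref{e:sq} give
\[
\sum_i|(\mathsf K\psi_i)(j)|^2=\sum_{k=0}^{N-1}\kappa_{j-k}^2\lesssim\sum_{0<l<q}\|l\alpha\|^{-2}\lesssim q^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
By Lemma~\ref{l:contain}, the set $\Sigma\cap Z$ is covered by the components of $X=Z\cap\bigcup I_{N,i}$.

We count the components first. If $I_{N,i}$ meets $Z$, then $E_i(0,0)$ is within $O(1/q)$ of $Z$. By unique ergodicity and \eqref{e:chiral}, the moments of the normalized eigenvalue counting measure of $J_N(0,0)$ converge to those of $\nu$. Since $Z$ is closed, at most $(3\nu(Z)+o(1))q$ of the intervals meet $Z$. The number of components of $X$ exceeds this by at most the number of components of $Z$.

We now bound the length. Let $\mu_{N,\theta,s}=\sum_iw_i\delta_{E_i}$, the sum of the spectral measures of the two end sites. For fixed $j$ and $n\to\infty$ we have $s\to0$, $b_j(\theta)^2\to[j]^2$ and $b_{N-j}(\theta)^2\to[j]^2$, uniformly on $\mathcal R$. So the moments of $\mu_{N,\theta,s}$ converge uniformly to those of $2\mu$. Since $Z$ is closed,
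\[
\sup_{\mathcal R}\mu_{N,\theta,s}(Z)\le2\mu(Z)+o(1).
\]
Each $E_i$ is Lipschitz and is monotone in $s$, so $I_{N,i}=E_i(\partial\mathcal R)$. The eigenvalues are simple wherever $b_1\cdots b_{N-1}\ne0$, hence at all but finitely many points of $\partial\mathcal R$. The curve $\partial\mathcal R$ has length $O(1/q)$. By Lemma~\ref{l:grad},
\[
|X|\le\sum_N\int_{\partial\mathcal R}\ \sum_{i:\,E_i\in Z}|\nabla E_i|\,d\ell\lesssim\frac{\mu(Z)^{1/2}+o(1)}q.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{t:thick} and~\ref{t:interval}}\label{s:thick}
\noindent
Let $\|\cdot\|_1$ be the norm of $L^1(\T)$, and let $A_\delta u(\omega)$ be the average of $u$ over $[\omega-\delta,\omega+\delta]$.

\begin{lem}\label{l:sub}
Let $u$ be $1$-periodic and subharmonic on $|\operatorname{Im}\omega|<h$, with $u\le L$ and $\int_\T u\ge-L$. Then $\|u-A_\delta u\|_1\le C_hL\delta$ for $0<\delta\le1$.
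\end{lem}

\begin{proof}
We use the quantitative Riesz representation (see \cite{GS}). On a complex neighborhood of $[-1,2]$ that depends only on $h$, the function $u$ is the logarithmic potential of a positive measure of mass at most $C_hL$, plus a harmonic function bounded by $C_hL$. The harmonic part satisfies the claim by the gradient estimate.

It remains to treat $k_\zeta(\omega)=\log|\omega-\zeta|$. The function $k_0-A_1k_0$ is locally integrable and is $O(\omega^{-2})$ at infinity. By scaling, $\|k_\zeta-A_\delta k_\zeta\|_{L^1(\R)}\le C\delta$ for real $\zeta$. For nonreal $\zeta$ the same bound holds, since $k_\zeta$ is the convolution of $k_{\operatorname{Re}\zeta}$ with a Poisson kernel.
\end{proof}

\begin{lem}\label{l:three}
Let $f_1,f_2,f_3$ be holomorphic and zero-free on an annulus $\rho<|z-x|<e^\Lambda\rho$, with $f_1+f_2=f_3$. If $\Lambda$ exceeds an absolute constant, then two of them have the same winding number around the annulus.
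\end{lem}

\begin{proof}
The function $f_1/f_3$ maps the annulus into $\mathbb C\setminus\{0,1\}$. The core circle has hyperbolic length $2\pi^2/\Lambda$, and by the Schwarz--Pick lemma its image is no longer. A short enough loop in $\mathbb C\setminus\{0,1\}$ is freely homotopic to a power, possibly trivial, of a loop around $0$, $1$ or $\infty$. In these three cases $f_2/f_3$, $f_1/f_3$ or $f_1/f_2$, respectively, has winding number zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thick}]
Suppose the theorem fails. Then there is a sequence of admissible pairs $(v,\alpha)$, each with a gap $U$ and a plank $[x-r,x+r]$ of $U$, such that $|U|/r\to\infty$. We suppress the index, and all limits refer to this sequence. Constants may depend on $M,B,h$. Probabilities and expectations $\mathbb E$ refer to $\omega\in\T$.

Put $R=r+|U|$. There is no spectrum in $r<|E-x|<R$. The numbers $x$ and $R$ are bounded, so $r\to0$. Let $\sigma=\nu([x-r,x+r])>0$. By \eqref{e:thouless}, $\sigma\log(1/r)\le C$, so $\sigma\to0$. Let $q$ be the largest denominator of $\alpha$ not exceeding $1/(2\sigma)$. Then
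\begin{equation}\label{e:q}
\frac1{2(M+1)}\le q\sigma\le\frac12,\qquad\log\frac1r\le Cq.
\end{equation}
Fix $k_1=114(M+1)$. Below, $k$ ranges over $1\le k\le2k_1$.

\smallskip\noindent\emph{Step 1: counting eigenvalues.}
For integers $a<b$, let $D_{a,b}(z,\omega)$ be the monic characteristic polynomial of the operator restricted to the sites $a<n<b$. Let $N_{a,b}(t)$ be its number of zeros in $|z-x|\le t$. By Cauchy interlacing,
\begin{equation}\label{e:add}
|N_{a,c}(t)-N_{a,b}(t)-N_{b,c}(t)|\le1\qquad(a<b<c).
\end{equation}
So the sequence $\mathbb EN_{0,n}(t)$ is additive up to an error $1$, which implies
\begin{equation}\label{e:mean}
|\mathbb EN_{0,n}(t)-n\,\nu([x-t,x+t])|\le1.
\end{equation}
In particular, the expected number of zeros of $D_{0,n}$ in $r<|z-x|<R$ is at most $2$.

Put $\Lambda=\sqrt{\log(R/r)}\to\infty$. This annulus contains $\lfloor\Lambda\rfloor$ disjoint annuli of the form $\mathcal A=\{\rho<|z-x|<e^\Lambda\rho\}$. We choose one of them so that
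\begin{equation}\label{e:free}
\sum_k\mathbb E\,\#\{\text{zeros of $D_{0,kq}$ in $\mathcal A$}\}\to0.
\end{equation}
Write $N_{a,b}=N_{a,b}(\rho)$ and $X_k(\omega)=N_{0,kq}$.

\smallskip\noindent\emph{Step 2: small changes of phase.}
We claim that
\begin{equation}\label{e:shift}
\sup_{|t|\le2/q}\|X_k(\cdot+t)-X_k\|_1\to0 .
\end{equation}
For $r\le t\le R$, let $u_t(\omega)$ be the mean of $\log|D_{0,kq}(z,\omega)|$ over the circle $|z-x|=t$. It is subharmonic and at most $Cq$ on $|\operatorname{Im}\omega|<h$. Let $T\ge R$ be a constant that bounds the distances from $x$ to the spectrum and to the zeros $E_i$, for real $\omega$. By Jensen's formula,
\[
u_t(\omega)=\sum_i\log\max(t,|E_i-x|)=(kq-1)\log T-\int_t^TN_{0,kq}(s)\,\frac{ds}s .
\]
Using \eqref{e:mean}, then \eqref{e:thouless} and \eqref{e:q}, we get
\[
\mathbb Eu_t\ge kq\int\log\max(t,|E-x|)\,d\nu(E)-\log T-\log(T/t)\ge-Cq.
\]
So Lemma~\ref{l:sub} applies to $u_t$ with $L=Cq$.

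Put $\Phi=(u_{e^\Lambda\rho}-u_\rho)/\Lambda$. The difference $\Phi-X_k$ lies between $0$ and the number of zeros in $\mathcal A$. Hence $\|\Phi-X_k\|_1\to0$, and $\|\Phi\|_1\le C$. For $|t|\le2/q$,
\begin{align*}
\|X_k(\cdot+t)-X_k\|_1&\le2\|X_k-\Phi\|_1+2\|\Phi-A_\delta\Phi\|_1+\frac{|t|}\delta\|\Phi\|_1\\
&\le o(1)+\frac{Cq\delta}\Lambda+\frac C{q\delta}.
\end{align*}
Take $\delta=\sqrt\Lambda/q$, which tends to $0$ by \eqref{e:q}. This proves \eqref{e:shift}.

\smallskip\noindent\emph{Step 3: concentration.}
For $0<j<q$, \eqref{e:add} gives
\[
|X_k(\omega+j\alpha)-X_k(\omega)|\le N_{0,j}+N_{kq,kq+j}+2.
\]
The right side has mean at most $5$, by \eqref{e:mean} and \eqref{e:q}. Every $t\in\T$ is within $2/q$ of some $j\alpha$ with $0\le j<q$. So \eqref{e:shift} gives $\|X_k(\cdot+t)-X_k\|_1\le5+o(1)$ for all $t$. Averaging over $t$ and using \eqref{e:mean}, we eventually have $\|X_k-kq\sigma\|_1\le7$. Thus, with probability at least $1/2$,
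\begin{equation}\label{e:conc}
|X_{k_1}-k_1q\sigma|\le28\qquad\text{and}\qquad|X_{2k_1}-2k_1q\sigma|\le28.
\end{equation}

\smallskip\noindent\emph{Step 4: integrality.}
The $X_k$ are integers. By \eqref{e:free} and \eqref{e:shift}, we can eventually choose $\omega$ with three properties: \eqref{e:conc} holds; $X_k(\omega+q\alpha)=X_k(\omega)$ for all $k$; and no $D_{iq,jq}$ with $0\le i<j\le2k_1$ vanishes in $\mathcal A$.

Let $k_1<k<2k_1$ and $(a,b,c,d)=(0,q,kq,(k+1)q)$. The determinant $D_{a,b}$ is the Wronskian of the normalized solutions that vanish at $a$ and at $b$. The Pl\"ucker relation for four solutions therefore gives
\[
D_{a,b}D_{c,d}+D_{a,d}D_{b,c}=D_{a,c}D_{b,d}.
\]
The first product has winding number $N_{a,b}+N_{c,d}$ around $\mathcal A$. By \eqref{e:add}, each of the other two winding numbers exceeds it by at least $2N_{b,c}-2$. Since $k_1q\sigma\ge57$, we have
\[
N_{b,c}=X_{k-1}(\omega+q\alpha)=X_{k-1}(\omega)\ge X_{k_1}(\omega)-1\ge2.
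\]
By Lemma~\ref{l:three}, the last two products have the same winding number. That is, $X_{k+1}+X_{k-1}=2X_k$ at $\omega$.

So $X_{k_1},\dots,X_{2k_1}$ is an arithmetic progression of integers, and $X_{2k_1}-X_{k_1}$ is a multiple of $k_1$. By \eqref{e:conc}, this difference is within $56$ of $k_1q\sigma\in[57,k_1/2]$. It therefore lies strictly between $0$ and $k_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:interval}]
Let $K$ be the spectrum of $H_0+V$, where $H_0$ is the 1D Laplacian and $V(n)=v(n\alpha+\omega)$. It is within Hausdorff distance $2$ of the interval $v(\T)$, so $\Gamma(K)\le4$. The operators $H_0+V$ and $-H_0+V$ are unitarily equivalent, and their difference has norm $4$, so $\diam K\ge4$. Thus the first hypothesis of Theorem~\ref{t:gap} always holds. By Theorem~\ref{t:thick}, the second holds once $d\ge1+1/\tau_0$.

For almost Mathieu operators, $\tau_0$ is uniform over $|\lambda|\le1$. Thickness is invariant under scaling, so Aubry duality gives the same bound for $|\lambda|>1$.
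\end{proof}

\section{Proof of Theorem~\ref{t:cantorval} and Proposition~\ref{p:finite}}\label{s:cantorval}
\noindent
Call $r'=P/Q$ a \emph{neighbor} of $r=p/q$ if $|r-r'|=1/(qQ)$. Every rational is a limit of its neighbors.

\begin{lem}\label{l:thin}
For each $r=p/q$ there is $Q_0(r)\ge q$ with the following property. Let $r'=P/Q$ be a neighbor of $r$ with $Q\ge Q_0(r)$, and let $1/q\le\lambda\le1$. If $E\in\Sigma_{\lambda,r'}$ is within $Q^{-1/3}$ of $\R\setminus\Sigma_{\lambda,r}$, then $E$ is within $e^{-\sqrt Q}$ of a zero of $\Delta_{r'}$.
\end{lem}

\begin{proof}
Constants depend only on $r$, and $Q$ is large. The hypothesis gives $|\Delta_r(E)|\ge2+\lambda^q$. Choose $\omega\in\{0,1/(2q)\}$ so that $-\cos2\pi q\omega$ has the sign of $\Delta_r(E)$. Put $\eta=e^{-2\sqrt Q}$ and $z=E+i\eta$. Let $u\ne0$ solve $H_{\lambda,r',\omega}u=zu$ and be square summable at $+\infty$. Then $u(n+Q)=\xi u(n)$ for some $|\xi|<1$. Green's identity gives
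\[
m_n:=\eta\sum_{k>n}|u(k)|^2\le|u(n)u(n+1)|.
\]

Let $y_j=(u(jq+2),u(jq+1))^{\mathsf T}$, and let $B_j$ be the transfer matrix with $y_{j+1}=B_jy_j$. Then $\|B_j-B_{j-1}\|=O(1/Q)$, and by Chambers' formula
\[
\operatorname{tr}B_j=\Delta_r(E)-2\lambda^q\cos\big(2\pi q(\omega\pm j/Q)\big)+O(1/Q).
\]
Put $j_0=\lfloor Q/(8q)\rfloor$. For $0\le j\le2j_0$ the cosine keeps its sign, so $|\operatorname{tr}B_j|\ge2+q^{-q}-O(1/Q)$. Since
\[
y_{j+1}+y_{j-1}=(\operatorname{tr}B_j+B_{j-1}^{-1}-B_j^{-1})y_j,
\]
we get $\|y_{j+1}\|+\|y_{j-1}\|\ge(2+c)\|y_j\|$ for $0<j<2j_0$. Also $\|y_j\|^2\le m_0/\eta$ for all $j\ge0$. The discrete maximum principle now gives
\[
|\xi|^2m_0=m_Q\le m_{j_0q+1}\le\|y_{j_0}\|^2\le e^{-c'Q}m_0/\eta .
\]
Hence $|\xi|\le1/100$, and $|\Delta_{r'}(z)|\ge|\xi+\xi^{-1}|-2>90$. But $|\Delta_{r'}(E)|\le4$. If all zeros were farther than $e^{-\sqrt Q}$ from $E$, we would have $|\Delta_{r'}(z)/\Delta_{r'}(E)|\le(1+e^{-\sqrt Q})^Q\le2$, a contradiction.
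\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cantorval}]
Let $\mathcal G$ be the set of irrationals $\alpha$ with the following property: there are fractions $r=p/q$ with $q$ arbitrarily large, and neighbors $r'=P/Q$ with $Q\ge Q_0(r)$, such that $|\alpha-r'|<e^{-Q}$. This is a dense $G_\delta$ set. Fix $\alpha\in\mathcal G$ and such a sequence of pairs $(r,r')$.

Let $0<\lambda\le1$, and let $a$ be an endpoint of a gap of $\Sigma_{\lambda,\alpha}$, bounded or not. By \eqref{e:cont}, this gap eventually contains a point outside $\Sigma_{\lambda,r}$ at distance $O(Q^{-1/2})$ from $a$. Also, $\Sigma_{\lambda,\alpha}$ is within $O(e^{-Q/2})$ of $\Sigma_{\lambda,r'}$. So Lemma~\ref{l:thin} shows that eventually
\begin{equation}\label{e:edge}
\Sigma_{\lambda,\alpha}\cap[a-Q^{-1},a+Q^{-1}]\ \text{ is covered by $Q$ intervals of length $O(e^{-\sqrt Q})$.}
\end{equation}
By Aubry duality this holds for every $\lambda\ne0$.

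Suppose that $\hS$ has an isolated component. Since $\hS$ has no isolated points, this component is a nondegenerate interval. Let $e$ be its right endpoint, so that $(e,e+g)$ misses $\hS$ for some $g>0$. If $e=x_1+\dots+x_d$ with $x_k\in\Sigma_k$, then $(x_k,x_k+g)$ misses $\Sigma_k$ for each $k$. So $e$ has finitely many such representations, and each consists of gap endpoints.

By compactness, any representation $y_1+\dots+y_d$ of a point close enough to $e$ is close to one of these. Then $y_k\le x_k$ for all $k$, and hence $0\le x_k-y_k\le e-\sum_jy_j$. By \eqref{e:edge},
\[
|\hS\cap[e-Q^{-1},e]|\lesssim Q^de^{-\sqrt Q}.
\]
But the left side equals $Q^{-1}$ for large $Q$. So $\hS$ has no isolated component.

Now let two couplings be noncritical. We recall Takase's argument for dense interior \cite{Tak}. The two density of states measures are absolutely continuous \cite{AD}. So every nonempty relatively open subset of either spectrum has positive measure. By Steinhaus' theorem, the sum of two such subsets contains an interval. Thus $\hS$ has dense interior.
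\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
Let $\Sigma$ be $\Sigma_1$ or $\Sigma_2$, with frequency $\alpha$. On each gap the integrated density of states equals $k\alpha$ modulo $1$ for an integer label $k$. Distinct bounded gaps have distinct nonzero labels. The gap with label $k\ne0$ has length at most $Ce^{-c|k|}$ \cite{LYZZ}, and the integrated density of states is $1/2$-H\"older continuous \cite{AJ2}.

We argue as in \cite{Tak}. A plank of a gap of small length $g$ lies between two gaps with distinct labels of size $O(\log(1/g))$. By the Diophantine condition and H\"older continuity, its length is at least $(\log(1/g))^{-C}\ge g$. So all gaps of length at most some $g_0>0$ have local thickness at least $1$.

Cut $\Sigma_1$ and $\Sigma_2$ at the gaps longer than $g_0$. This gives finitely many pieces, each of positive diameter and of thickness at least $1$. Take one piece from each spectrum, and name them $K,K'$ so that $\diam K\ge\diam K'$. Cut $K$ further at all its gaps longer than $\diam K'$, if there are any. The convex hull of each new piece is a plank of its shortest adjacent new cut, so its diameter exceeds $\diam K'$. Theorem~\ref{t:gap} applies to each resulting piece together with $K'$. Hence $\Sigma_1+\Sigma_2$ is a finite union of nondegenerate intervals. Adding further compact sets preserves this property.
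\end{proof}

\end{document}
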